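\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\T}{\mathbb T}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\codim}{codim}

\title[Minimal relations for wonderful compactifications]{Minimal relations for the Chow rings of ordinary and weighted wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

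\begin{document}

\begin{abstract}
Gallardo, Gonz\'alez-Anaya and Gonz\'alez gave a presentation of the Chow ring of a wonderful compactification under a surjectivity assumption. We determine exactly which of their monomial and Chern polynomial relations are needed. The answer depends only on the building set inside its intersection poset and on the codimensions. After the divisors are removed from the building set, which does not change the compactification, there is a unique minimal choice. We also extend the reduced presentation, with integer coefficients, to compactifications obtained by weighted blowups. This extension allows tangencies between the centers and requires no surjectivity.
\end{abstract}

\maketitle

\section{Introduction}

A wonderful compactification turns a family of smooth subvarieties into a simple normal crossings divisor by a sequence of blowups. Li's framework \cite{Li1} contains the models of De Concini and Procesi \cite{DP}, the Fulton--MacPherson spaces \cite{FM} and $\overline M_{0,n}$, and Li computed the Chow groups in general \cite{Li2}. Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG} recently found a presentation of the Chow ring, under a surjectivity assumption. They noticed that many of their relations are superfluous in the classical examples. They gave sufficient conditions for discarding relations, and examples where this is impossible.

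In this article we replace their conditions on the monomial and Chern polynomial relations by an exact answer, and we extend the presentation to weighted blowups. We begin with the notation.

Let $\G$ be a building set on a smooth variety $X$, let $\A$ be the set of nonempty intersections of its members, and put $\A^+=\A\cup\{X\}$. The \emph{factors} of $Z\in\A^+$ are the minimal members of $\G$ containing $Z$. They form a set $\Fact(Z)$, which is empty for $Z=X$. Take variables $E_Y$ of degree one for $Y\in\G$, and set
\[
E_S=\prod_{G\in S}E_G\quad(S\subseteq\G),\qquad E_Z=E_{\Fact(Z)},\qquad \sigma_Y=\sum_{G\in\G,\ G\subseteq Y}E_G .
\]
A \emph{pair} $(Z,Y)$ consists of $Z\in\A^+$ and $Y\in\G$ with $Y\subsetneq Z$. Its \emph{codimension} is $d=\codim_ZY$.

Suppose that every restriction $A^\bullet(X)\to A^\bullet(Z)$, $Z\in\A$, is surjective, with kernel $J_Z$. For each pair put
\[
g_{Z,Y}=E_Z\sum_{i=0}^d a_i(-\sigma_Y)^{d-i},
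\]
where $a_i\in A^i(X)$ lifts $c_i(N_{Y/Z})$ for $i<d$, and $a_d$ lifts $[Y]\in A^d(Z)$. By \cite[Theorem 1.1]{GGG}, the Chow ring of the wonderful compactification $X_\G$ is $A^\bullet(X)[E_Y\mid Y\in\G]/I$, where $I$ is generated by:
\begin{enumerate}
\item $E_\cT$, for all $\cT\subseteq\G$ that are not nested;
\item $J_Z\cdot E_Z$, for all $Z\in\A$;
\item $g_{X,Y}$, for all $Y\in\G$;
\item $g_{Z,Y}$, for all pairs with $Z\neq X$.
\end{enumerate}

We say that $W\in\A^+$ is \emph{transverse to} the pair $(Z,Y)$ if $\Fact(Z)\subseteq\Fact(W)$ and $W\cap Y$ is a nonempty transverse intersection in $Z$. For instance, $Z$ is transverse to $(Z,Y)$. We order the pairs by
\[
(Z,Y)\preceq(Z',Y')\iff Y'\subseteq Y\text{ and }Z'\text{ is transverse to }(Z,Y),
\]
and call the minimal pairs \emph{primitive}. For Li's building sets, the transversality of $W\cap Y$ means $\codim_W(W\cap Y)=\codim_ZY$, so primitivity is a combinatorial condition.

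\begin{theorem}\label{thm.min}
Let $\G$ be a building set on a smooth variety $X$ such that $A^\bullet(X)\to A^\bullet(Z)$ is surjective for all $Z\in\A$. Let $I_2$ be the ideal generated by relations \textup{(2)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ideal $I$ is generated by $I_2$ together with
\begin{equation}\label{eq.min}
E_\cT\quad(\cT\text{ minimal non-nested}),\qquad g_{Z,Y}\quad((Z,Y)\text{ primitive}).
\end{equation}
\item Suppose that no member of $\G$ is a divisor. A subfamily of relations \textup{(1), (3), (4)} generates $I$ modulo $I_2$ if and only if it contains all of \eqref{eq.min}. Moreover, the elements \eqref{eq.min} form a $\mathbb Z$-basis of $I/(I_2+\mathfrak mI)$, where $\mathfrak m$ is the ideal of elements of positive degree. Thus no generating set of $I$ modulo $I_2$ has fewer elements.
\end{enumerate}
\end{theorem}

The assumption in (ii) excludes no variety $X_\G$. Deleting the divisors from $\G$ leaves a building set \cite[Lemma 3.6]{GGG} with the same compactification, since their strict transforms are Cartier divisors and can be blown up last.

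For linear subspace arrangements $I_2=0$, so the theorem gives a minimal presentation of the Chow ring of every De Concini--Procesi model. It also decides when the presentation stated by Hu \cite{Hu} is correct for a building set without divisors (Corollary~\ref{cor.hu}). We do not reduce relations (2). Example~\ref{ex.limits} shows that their redundancy is not a combinatorial question.

Part (i) is a special case of a more general statement. In a \emph{weighted building set} (Definition~\ref{def.wbs}) each member carries weights on its normal directions. The weights may differ from one member to another, and the members may be tangent. The iterated weighted blowup $X_\G$ is then a smooth stack. Without surjectivity, we replace the quotient by relations (1) and (2) with the \emph{face ring}
\[
R=\bigoplus_{a\in\mathbb N^\G,\ \operatorname{supp}(a)\text{ nested}}A^\bullet(Z_{\operatorname{supp}(a)})\,E^a,\qquad Z_S=\bigcap_{G\in S}G,\quad Z_\emptyset=X.
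\]
The product $\alpha E^a\cdot\beta E^b$ is zero if the support of $a+b$ is not nested. Otherwise it is $\alpha\beta E^{a+b}$, with both coefficients restricted to $Z_{\operatorname{supp}(a+b)}$.

Each pair has a weighted Chern polynomial without constant term, denoted $P^+_{Z,Y}\in R$ (Definition~\ref{def.chern}). For trivial weights it is $\sum_{i<d}c_i(N_{Y/Z})(-\sigma_Y)^{d-i}$. Let $I_{Z,Y}\subseteq R$ be the ideal generated by
\begin{equation}\label{eq.rel}
g_{Z,Y}(W,\alpha)=(j_*\alpha)\,E_W+\alpha\cdot E_WP^+_{Z,Y},
\end{equation}
where $W$ is transverse to $(Z,Y)$, $j\colon W\cap Y\to W$ is the inclusion, and $\alpha\in A^\bullet(W\cap Y)$. Every coefficient of $E_WP^+_{Z,Y}$ lives on a subvariety of $W\cap Y$, so it can be multiplied by $\alpha$.

\begin{theorem}\label{thm.main}
Let $\G$ be a weighted building set on a smooth variety $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
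\item There is an isomorphism of $A^\bullet(X)$-algebras, sending the variables to the boundary divisors,
\[
R\Big/\sum_{(Z,Y)\text{ primitive}}I_{Z,Y}\ \cong\ A^\bullet(X_\G).
\]
The ideal on the left contains $I_{Z,Y}$ for every pair.
\item If the members of $\G$ intersect cleanly and none is a divisor, then the ideal of a primitive pair is not contained in the sum of the ideals of all other pairs.
\end{enumerate}
\end{theorem}

Let us describe the geometry behind these statements. We deform $X$ simultaneously to the normal bundles of all members of $\G$. The total space $M$ carries a torus action, and its equivariant Chow ring is $R$. The compactification is the quotient of an open subset $M\sm B$, so the relations are the classes supported on $B$. On each stratum of $M$, the locus $B$ is a union of affine bundles cut out transversally by primitive pairs. This proof uses neither Keel's formula \cite{Ke} nor the main theorem of \cite{GGG}.

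Relations of the shape (1)--(4) go back to \cite{FM,DP}; see also \cite{FY,Ro,Pe,DG}. For a single center, Theorem~\ref{thm.main}(i) is the formula of Arena and Obinna \cite{AO}, which extends \cite[Example 8.3.9]{Fu}. Weighted building sets were introduced for real manifolds by Gootjes-Dreesbach \cite{GD}. The smoothness theorem there assumes clean intersections and matching weights on nested sets; our axioms are different. Torus quotient descriptions of blowups with several exceptional divisors appear in \cite{AQ,Wl}, and multiple deformation spaces in \cite{DM}. We handle $R$ as one handles piecewise polynomials on a fan \cite{Br}, and primitive pairs are analogous to Batyrev's primitive collections \cite{Ba}.

Section~\ref{sec.bg} collects background and defines weighted building sets. Section~\ref{sec.def} studies $M$ and $B$. Section~\ref{sec.chow} proves part (i) of both theorems. Section~\ref{sec.sharp} proves part (ii) of both and gives examples.

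\section{Background: weighted blowups and building sets}\label{sec.bg}

\begin{notation}
The ground field is algebraically closed, of any characteristic. Varieties are irreducible, and subvarieties and points are closed. The intersections $Z_S$ carry the reduced structure. Chains, antichains and minimal elements refer to containment. For a set $S$ of subvarieties we write
\[
S_Y=\{G\in S\mid G\subseteq Y\},\qquad \T_S=\mathbb G_m^S .
\]
\emph{Coordinates} at $x\in X$ are regular parameters $x_1,\dots,x_n$ at $x$. We consider them on a neighborhood $U$ where they define an \'etale map to $\mathbb A^n$.
\end{notation}

\subsection{Weightings and deformation spaces}

We recall the notion of a weighting \cite{LM,QR}.

\begin{definition}
A \emph{weighting} of a smooth subvariety $Y\subsetneq X$ is a sequence of ideal sheaves $\mathcal I_{Y,m}$, $m\in\mathbb Z$, trivial away from $Y$, with the following property. At each point of $Y$ there are coordinates and integers $w_{Y,j}\geq0$ such that
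\[
Y=\{x_j=0\text{ whenever }w_{Y,j}>0\},\qquad \mathcal I_{Y,m}=\Big\langle x^b\ \Big|\ \sum_jw_{Y,j}b_j\geq m\Big\rangle .
\]
Such coordinates are \emph{adapted} to $Y$. The \emph{trivial} weighting consists of the powers of the ideal of $Y$. A finite set of weighted subvarieties is \emph{aligned} if at every point there are coordinates adapted to all its members through that point.
\end{definition}

For a finite set $S$ of weighted subvarieties consider the extended Rees algebra
\[
\mathcal R_S=\bigoplus_{a\in\mathbb Z^S}\Big(\bigcap_{Y\in S}\mathcal I_{Y,a_Y}\Big)t^{-a}\subseteq\mathcal O_X[t_Y^{\pm1}\mid Y\in S].
\]
Inverting $t_Y$ gives $\mathcal R_{S\sm\{Y\}}[t_Y^{\pm1}]$, and $t_Y$ is already a unit away from $Y$. If $S$ is aligned, put $M_S=\operatorname{Spec}_X\mathcal R_S$, with $\T_S$ scaling the $t_Y$. In adapted coordinates at a point of $Z_S$,
\begin{equation}\label{eq.local}
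M_S|_U=U\times_{\mathbb A^n}(\mathbb A^S\times\mathbb A^n),\qquad x_j=\xi_j\prod_{Y\in S}t_Y^{w_{Y,j}},
\end{equation}
where $t_Y,\xi_j$ are the coordinates of $\mathbb A^S\times\mathbb A^n$. For $U=\mathbb A^n$ this follows by comparing monomials. The general case follows by flat base change. Thus $M_S$ is smooth over $\mathbb A^S$.

The locus $N_S\subseteq M_S$ where all $t_Y$ vanish is an affine bundle over $Z_S$. We identify $Z_S$ with the fixed locus of $N_S$, its \emph{zero section}. Every orbit closure in $N_S$ meets the zero section.

For a subvariety $V\subseteq X$, let $M_S(V)$ be the closure of $V\times\T_S$ in $M_S$, and put $N_S(V)=M_S(V)\cap N_S$. In the chart \eqref{eq.local},
\begin{equation}\label{eq.strict}
V=\{x_j=0,\ j\in J\}\quad\Longrightarrow\quad M_S(V)=\{\xi_j=0,\ j\in J\}.
\end{equation}
For $S'\subseteq S$, the inclusion of Rees algebras gives a morphism $M_S\to M_{S'}$. It is given in the charts by
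\begin{equation}\label{eq.forget}
\xi'_j=\xi_j\prod_{Y\in S\sm S'}t_Y^{w_{Y,j}}.
\end{equation}

The \emph{weighted blowup} of $X$ along $Y$ is the stack $[(M_{\{Y\}}\sm M_{\{Y\}}(Y))/\mathbb G_m]$. It is smooth, has finite diagonal, is proper over $X$, and is an isomorphism over $X\sm Y$. For trivial weights it is the usual blowup. The construction commutes with smooth base change, so it applies to stacks \cite{QR}.

\subsection{Weighted building sets}

Let $\G$ be a finite set of distinct smooth subvarieties properly contained in $X$. Define $\A$, $\A^+$, factors and pairs as in the introduction. A subset $S\subseteq\G$ is \emph{nested} if $Z_S\neq\emptyset$ and no antichain in $S$ with at least two members has its intersection in $\G$. Subsets of nested sets are nested.

\begin{definition}\label{def.wbs}
The set $\G$, with a weighting on each member, is a \emph{weighted building set} if:
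\begin{enumerate}[label=(B\arabic*)]
\item every $Z\in\A$ is irreducible, and its factors are transverse along $Z$;
\item every nested set is aligned;
\item if $V,W\in\A$ contain all members of a nonempty chain $C\subseteq\G$, then $N_C(V)\cap N_C(W)=N_C(V\cap W)$ as sets.
\end{enumerate}
It is \emph{clean} if all scheme-theoretic intersections of its members are reduced.
\end{definition}

By (B1), every element of $\A$ is smooth. The equality in (B3) is trivially true for the empty chain. Li's building sets are the clean collections satisfying (B1).

\begin{lemma}\label{lem.comb}
Suppose that $\G$ satisfies \textup{(B1)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The nested antichains are exactly the sets $\Fact(Z)$, $Z\in\A^+$. If $S$ is nested, then $\Fact(Z_S)$ is the set of minimal members of $S$.
\item If $G,G'\in\G$ meet and lie in a common member of $\G$, then $G\cap G'\in\G$. Hence $S_Y$ is a chain for every nested $S$ and every $Y\in\G$.
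\item If $Z\in\A^+$ contains all members of a chain $C$, then $\Fact(Z)\cup C$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The factors of $Z$ form a nested set because they are minimal. Conversely, let $S$ be a nested antichain and $Z=Z_S$. For $F\in\Fact(Z)$, let $W_F\supseteq F$ be the intersection of the members of $S$ containing $F$. Every member of $S$ contains a factor, so $Z=\bigcap W_F$ and
\[
\codim Z\leq\sum_F\codim W_F\leq\sum_F\codim F=\codim Z .
\]
Thus $W_F=F$, and $F\in S$ because $S$ is nested. Since $S$ is an antichain, $S=\Fact(Z)$.

(ii) Otherwise $\{G,G'\}$ is a nested antichain, so $G$ and $G'$ are transverse by (i). This is impossible inside a smooth proper subvariety.

(iii) Every antichain with at least two members lies in $\Fact(Z)$.
\end{proof}

\begin{lemma}\label{lem.li}
A building set in the sense of Li, with trivial weights, is a weighted building set.
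\end{lemma}

\begin{proof}
For (B2) it suffices to consider a nested set $S$ and a point of $Z_S$. We choose minimal local equations for the members, from the largest to the smallest. For $Y\in S$, the minimal members of $S$ strictly containing $Y$ are transverse by Lemma~\ref{lem.comb}(i). Their equations therefore extend to minimal equations for $Y$. At the end, the equations of the minimal members of $S$ extend to coordinates for the same reason.

For (B3), the ideal of $V\cap W$ is the sum of the ideals of $V$ and $W$. Choose minimal equations for $V\cap W$, each vanishing on $V$ or on $W$, and extend them along $C$ to adapted coordinates. Each corresponding $\xi_j$ vanishes on $M_C(V)$ or on $M_C(W)$. Now apply \eqref{eq.strict} to $V\cap W$.
\end{proof}

\subsection{Transversality and primitive pairs}

From now on $\G$ is a weighted building set.

\begin{lemma}\label{lem.trans}
Let $V,W$ be smooth subvarieties of a smooth variety, with smooth irreducible reduced intersection. If they are transverse at one common point, then they are transverse everywhere.
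\end{lemma}

\begin{proof}
The scheme $V\cap W$ has the expected dimension, so it is Cohen--Macaulay. It is generically reduced, hence reduced, hence smooth. Its tangent spaces $T_xV\cap T_xW$ therefore have the expected dimension.
\end{proof}

\begin{lemma}\label{lem.order}
The relation $\preceq$ is a partial order. If $(Z,Y)$ is primitive, there is no $W\in\A$ with $Y\subsetneq W\subsetneq Z$.
\end{lemma}

\begin{proof}
Reflexivity and antisymmetry are clear. Suppose $(Z,Y)\preceq(Z',Y')\preceq(Z'',Y'')$. At a point $x\in Y''$,
\[
T_xY+T_xZ''=T_xY+T_xY'+T_xZ''=T_xY+T_xZ'=T_xZ.
\]
Lemma~\ref{lem.trans} now gives transitivity.

Suppose $Y\subsetneq W\subsetneq Z$. Some factor $G$ of $W$ does not contain $Z$. Let $Z'\supsetneq G$ be the intersection of the factors of $Z$ containing $G$. Each remaining factor of $Z$ contains a factor of $W$ other than $G$. Since the factors of $W$ are transverse, at a point of $W$ the conormal spaces of $G$ and $Z$ intersect in that of $Z'$. Hence $(Z',G)\preceq(Z,Y)$, and $G\neq Y$.
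\end{proof}

\subsection{Equivariant Chow groups}

We use the equivariant Chow groups of \cite{EG}. If a torus $\T$ acts on a smooth variety $P$, then $A^\bullet([P/\T])=A^\bullet_\T(P)$. The following facts hold equivariantly \cite[Proposition 1.8, Theorems 6.2--6.4, Section 8.1]{Fu}. The excision sequence is exact. Refined Gysin maps satisfy the excess intersection formula. They commute with each other, with proper pushforward, with restriction to open sets, and with cap products by classes pulled back from smooth varieties.

We write $E_Y$ for the first Chern class of the character scaling $t_Y$. For a trivial action, $A^\bullet_{\T_S}(V)=A^\bullet(V)[E_Y\mid Y\in S]$. The next lemma is a simple case of a theorem of Bia{\l}ynicki-Birula \cite{BB}.

\begin{lemma}\label{lem.bb}
Let $S$ be nested, and let $K\subseteq N_S$ be a smooth invariant closed subscheme whose intersection $K_0$ with the zero section is irreducible. Then the pullback $A^\bullet(K_0)[E_Y\mid Y\in S]\to A^\bullet_{\T_S}(K)$ is surjective.
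\end{lemma}

\begin{proof}
The fixed locus $K_0$ is smooth, and $K$ is the spectrum of an $\mathbb N^S$-graded algebra with degree zero part $\mathcal O_{K_0}$. Locally on $K_0$, homogeneous lifts of a basis of the conormal bundle generate this algebra. They are algebraically independent by a dimension count. Thus $K$ is locally the product of $K_0$ and a representation. Apply \cite[Proposition 1.9]{Fu} to the mixed spaces.
\end{proof}

\section{The deformation space of a building set}\label{sec.def}

In this section we construct $M$ and $B$, describe $B$ by primitive pairs, and identify the quotient of $M\sm B$ with an iterated blowup.

\subsection{Construction}

Let $\cH\subseteq\G$. For a point $p$ of $\operatorname{Spec}_X\mathcal R_\cH$, put $S(p)=\{Y\in\cH\mid t_Y(p)=0\}$. Let $M_\cH$ be the open subset where $S(p)$ is nested. It is covered by the charts $M_S\times\T_{\cH\sm S}$ with $S$ nested, so it is a smooth variety. As before, $M_\cH(V)$ is the closure of $V\times\T_\cH$. Put $M=M_\G$ and $\T=\T_\G$, and regard $M_\cH$ as $M_\cH\times\{1\}\subseteq M$.

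For nested $S$, let $D_S\subseteq M$ be defined by $t_Y=0$ for all $Y\in S$. It is smooth and lies over $Z_S$. The stratum $\{S(p)=S\}$ is its open subset $N_S\times\T_{\G\sm S}$.

For $\cH'\subseteq\cH$ there is an equivariant morphism $M_\cH\to M_{\cH'}$. We will use two facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $\cT\subseteq\cH\sm\cH'$, the points of $M_\cH$ with $\cT\subseteq S(p)$ map into $M_{\cH'}(Z_\cT)$. This follows from \eqref{eq.strict} and \eqref{eq.forget}, in coordinates adapted to $S(p)$.
\item If $Y\in\G$, $\cH\subseteq\G_Y$ and $Y\subseteq W\in\A^+$, then $M_\cH(W)$ is smooth. This follows from \eqref{eq.strict} and Lemma~\ref{lem.comb}(ii),(iii).
\end{enumerate}

\begin{definition}
For $Y\in\G$, let $B_Y\subseteq M$ be the preimage of $M_{\G_Y}(Y)$. The \emph{unstable locus} is $B=\bigcup_YB_Y$.
\end{definition}

On the chart of a nested set $S$, the locus $B_Y$ is the preimage of $M_{S_Y}(Y)$.

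\subsection{The unstable locus}

\begin{lemma}\label{lem.sep}
If $p\in B_Y$ and $S(p)\cup\{Y\}$ is not nested, then $p\in B_{Y'}$ for some $Y'\in\G$ with $Y'\subsetneq Y$. One can take $Y'$ to be the intersection of an antichain in $S(p)\cup\{Y\}$ containing $Y$.
\end{lemma}

\begin{proof}
Put $S=S(p)$ and $C=S_Y$. The image of $p$ in $X$ lies in $Y\cap Z_S$. So there is a nonempty $\cT\subseteq S$ such that $\cT\cup\{Y\}$ is an antichain and $Y'=Y\cap Z_\cT$ belongs to $\G$.

Let $G\in C$. By Lemma~\ref{lem.comb}(ii), $G\cap Z_\cT=G\cap Y'$ belongs to $\G$. Hence the nested set $\cT\cup\{G\}$ has a unique minimal member. No member of $\cT$ lies in $Y$, so this member is $G$. Thus $G\subseteq Z_\cT$, and $S_{Y'}=C$.

The image of $p$ in $M_C$ lies in $N_C(Y)$ by assumption, and in $N_C(Z_\cT)$ by (F1). By (B3) it lies in $N_C(Y')$.
\end{proof}

\begin{proposition}\label{prop.cover}
Let $S$ be nested. Then $B\cap N_S$ is the union of the sets $B_Y\cap N_S$ over the primitive pairs $(Z,Y)$ with the following properties:
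\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Fact(Z)\subseteq S$;
\item either $S_Y\neq\emptyset$, or $Z_S$ is transverse to $(Z,Y)$;
\item the morphism $q\colon N_S\to M_{S_Y}(Z)$ given by \textup{(F1)} is transverse to $M_{S_Y}(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By repeated use of Lemma~\ref{lem.sep}, $B\cap N_S$ is covered by the $B_{Y_0}$ for which $S\cup\{Y_0\}$ is nested. Fix such a $Y_0$ and put $C=S_{Y_0}$.

\smallskip\noindent\textbf{Step 1: Choice of the pair.}
Let $Z_0$ be the intersection of the members of $S$ strictly containing $Y_0$. Its factors are among those members, so $Y_0\subsetneq Z_0$. Choose a primitive pair $(Z,Y)\preceq(Z_0,Y_0)$. Then (a) holds.

Every $G\in S_Y$ is comparable with $Y_0$, by Lemma~\ref{lem.comb}(ii). If $G\supsetneq Y_0$, then $Z_0\subseteq G\subseteq Y$. This contradicts the transversality of $Z_0$ and $Y$ in $Z$. Hence $S_Y=C$, and so $B_{Y_0}\cap N_S\subseteq B_Y\cap N_S$.

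\smallskip\noindent\textbf{Step 2: Transversality along $Y_0\cap Z_S$.}
Let $x\in Y_0\cap Z_S$, regarded as a point of the zero section. Choose coordinates adapted to $S\cup\{Y_0\}$. Each member of $S\sm C$ either contains $Z_0$ or is transverse to $Y_0$. So if $x_j$ vanishes on $Y_0$ but not on $Z_0$, it has weight zero for all these members, and $q^*\xi'_j=\xi_j$ by \eqref{eq.forget}. The map $q$ lands in $M_C(Z_0)$ by (F1), and these $\xi'_j$ cut out $M_C(Y_0)$ there. Therefore
\begin{equation}\label{eq.t1}
dq(T_xN_S)+T_{q(x)}M_C(Y_0)=T_{q(x)}M_C(Z_0).
\end{equation}

Apply (B3) to all subchains of $C$. It shows that the reduced intersection of $M_C(Y)$ and $M_C(Z_0)$ is $M_C(Y\cap Z_0)$, which is a smooth variety by (F2). The two are transverse in $M_C(Z)$ over $\T_C$, hence everywhere by Lemma~\ref{lem.trans}. Since $M_C(Y_0)\subseteq M_C(Y)$, equation \eqref{eq.t1} gives
\[
dq(T_xN_S)+T_{q(x)}M_C(Y)=T_{q(x)}M_C(Z).
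\]

\smallskip\noindent\textbf{Step 3: Conclusion.}
If $C=\emptyset$, then $q$ is the projection onto $Z_S\subseteq Z$. Step 2 and Lemma~\ref{lem.trans} show that $Z_S$ and $Y$ are transverse in $Z$, which gives (c). For (b) we also need the factors of $Z_0$ to be minimal in $S$. A member $G\in S$ contained in such a factor is comparable with $Y_0$ by Lemma~\ref{lem.comb}(ii). As $C=\emptyset$, it strictly contains $Y_0$. It therefore contains $Z_0$ and equals that factor.

If $C\neq\emptyset$, then (b) holds and $Z_S\subseteq Y_0$. The locus where (c) fails is closed and invariant, and it misses the zero section by Step 2. It is therefore empty.
\end{proof}

\subsection{The quotient is an iterated blowup}

\begin{theorem}\label{thm.quot}
The stack $X_\G:=[(M\sm B)/\T]$ is the iterated weighted blowup of $X$ along the strict transforms of the members of $\G$, in any order compatible with containments. Its boundary divisors $\{t_Y=0\}$ are smooth and transverse, and those indexed by $S$ meet if and only if $S$ is nested.
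\end{theorem}

The weighting on a strict transform is obtained by taking scheme-theoretic closures of the subschemes defined by the $\mathcal I_{Y,m}$.

\begin{proof}
For an initial segment $\cH$ of the order, put $M^\circ_\cH=M_\cH\sm\bigcup_{G\in\cH}B_G$. Let $Y$ be the next member, and put $\cH^+=\cH\cup\{Y\}$ and $V=B_Y\cap M^\circ_\cH$.

Let $p\in V$ and $S=S(p)$. By Lemma~\ref{lem.sep}, the set $S\cup\{Y\}$ is nested, so we can choose coordinates adapted to it. Let $x_j$, $j\in J$, be the equations of $Y$. Every member of $S$ is contained in $Y$ or transverse to $Y$. Hence $V=\{\xi_j=0,\ j\in J\}$ near $p$, by \eqref{eq.strict} and \eqref{eq.forget}. So $V$ is smooth and is the strict transform of $Y$.

The monomial ideals in these $\xi_j$ with weights $w_{Y,j}$ have no embedded components, and they agree with the $\mathcal I_{Y,m}$ over $\T_\cH$. They therefore define the stated weighting of $V$.

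We claim that the preimage of $M^\circ_\cH$ in $M_{\cH^+}$ is the deformation space of this weighting. Near $p$, both spaces are given by $\xi_j=t_Y^{w_{Y,j}}\xi_j^+$. Away from $V$, the function $t_Y$ is a unit on both by (F1), and both are products with $\mathbb G_m$. These identifications agree on a dense open set, so they glue.

The locus removed to form the weighted blowup is $\{\xi_j^+=0,\ j\in J\}$, which is $B_Y$. For $G\in\cH$ the locus $B_G$ is pulled back from $M_\cH$. Thus $[M^\circ_{\cH^+}/\mathbb G_m]$ is the weighted blowup of $M^\circ_\cH$ along $V$. Dividing by $\T_\cH$ and inducting proves the first assertion.

The divisors are smooth and transverse because $M$ is smooth over $\mathbb A^\G$. Non-nested families do not meet in $M$. If $S$ is nested, then $N_S\not\subseteq B$ by Proposition~\ref{prop.cover}(c).
\end{proof}

For Li's building sets with trivial weights, $X_\G$ is therefore the usual wonderful compactification \cite[Proposition 2.13]{Li1}. Our nested sets then agree with those of \cite{Li1,GGG}, since both describe the nonempty intersections of boundary divisors \cite[Theorem 1.2]{Li1}.

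\section{The Chow ring of a weighted wonderful compactification}\label{sec.chow}

We first compute $A^\bullet_\T(M)$, and then the classes supported on $B$. Both computations use the following consequence of excision, proved by descending induction on $|S|$.

\begin{itemize}
\item[$(*)$] Let $P\subseteq M$ be closed and invariant. For each nested $S$, choose classes in $A^\T_\bullet(P\cap D_S)$ whose restrictions generate $A^{\T_S}_\bullet(P\cap N_S)$. Then their pushforwards generate $A^\T_\bullet(P)$.
\end{itemize}

\subsection{The face ring}

Let $f\in R$ and let $S$ be nested. The \emph{value} $f_S\in A^\bullet(Z_S)[E_Y\mid Y\in S]$ is obtained by setting the other variables to zero and restricting the coefficients to $Z_S$. The terms of $f$ with support $S$ are the terms of $f_S$ divisible by $E_S$. So $f$ is determined by its values.

\begin{proposition}\label{prop.face}
There is a ring isomorphism $R\cong A^\bullet_\T(M)$ under which $f\mapsto f_S$ is the restriction $\rho_S\colon A^\bullet_\T(M)\to A^\bullet_{\T_S}(Z_S)$ to the zero section of $N_S$.
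\end{proposition}

\begin{proof}
Let $S$ be nested, $a\in\mathbb N^S$ and $\alpha\in A^\bullet(Z_S)$. Define $\Phi(\alpha E_SE^a)$ to be $E^a$ times the pushforward from $D_S$ of the pullback of $\alpha$. The additive map $\Phi$ is surjective by $(*)$ and Lemma~\ref{lem.bb}.

If $S\not\subseteq S'$, then $N_{S'}$ misses $D_S$. Otherwise $N_{S'}\subseteq D_S$, and the normal bundle of $D_S$ has top Chern class $E_S$. The self-intersection formula gives $\rho_{S'}\Phi(f)=f_{S'}$ for all $f$ and $S'$. Hence $\Phi$ is bijective and the $\rho_{S'}$ are jointly injective. Both $\rho_{S'}$ and $f\mapsto f_{S'}$ are ring homomorphisms, so $\Phi$ is one as well.
\end{proof}

\subsection{Chern polynomial relations}

\begin{definition}\label{def.chern}
Let $(Z,Y)$ be a pair and let $C\subseteq\G_Y$ be a nonempty chain. Restrict the normal bundle of $M_C(Y)$ in $M_C(Z)$ to the zero section $Z_C$. It splits as $\bigoplus_w\mathcal N_w$, where $\T_C$ acts on $\mathcal N_w$ with weight $-w$. Its equivariant top Chern class is
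\[
P^C_{Z,Y}=\prod_w\ \sum_ic_i(\mathcal N_w)\Big(-\sum_{G\in C}w_GE_G\Big)^{\operatorname{rk}\mathcal N_w-i}.
\]
We let $P^+_{Z,Y}\in R$ be the sum, over all such $C$, of the terms of $P^C_{Z,Y}$ divisible by $E_C$.
\end{definition}

In adapted coordinates, $\mathcal N_w^\vee$ has a basis consisting of the $\xi_j$ such that $x_j$ vanishes on $Y$, does not vanish on $Z$, and has weights $(w_{G,j})_{G\in C}=w$. For trivial weights only $w=(1,\dots,1)$ occurs, and $\mathcal N_w=N_{Y/Z}|_{Z_C}$. This gives the formula stated in the introduction.

Fix a pair $(Z,Y)$, and let $i\colon M_{\G_Y}(Y)\to M_{\G_Y}(Z)$ be the inclusion. It is a regular embedding by (F2). If $S\supseteq\Fact(Z)$ is nested, then $D_S$ maps to $M_{\G_Y}(Z)$ by (F1). The preimage of $M_{\G_Y}(Y)$ is $B_Y\cap D_S$, whose reduction lies over $Y\cap Z_S$. For $\alpha\in A^\bullet(Y\cap Z_S)$ we can therefore define
\[
\gamma(S,\alpha)=\alpha\cap i^![D_S]\in A^\T_\bullet(B_Y\cap D_S).
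\]
Let $\bar\gamma(S,\alpha)\in R$ be its pushforward to $M$.

\begin{lemma}\label{lem.gamma}
If $W$ is transverse to $(Z,Y)$, then $\bar\gamma(\Fact(W),\alpha)=g_{Z,Y}(W,\alpha)$. If $S_Y\neq\emptyset$, or if $Z_S$ is transverse to $(Z,Y)$, then $\bar\gamma(S,\alpha)\in I_{Z,Y}$.
\end{lemma}

\begin{proof}
Let $S$ satisfy one of the two conditions. We compute the value of $\bar\gamma(S,\alpha)$ at a nested set $S'$. It is zero unless $S\subseteq S'$. If $S\subseteq S'$, it is $E_S$ times the pushforward to $Z_{S'}$ of $\alpha\cap i^![Z_{S'}]$. This follows from the self-intersection formula for $D_S$ and the commutativity of Gysin maps.

If $C=S'_Y$ is nonempty, then $Z_{S'}$ maps into the zero section of $N_C$, which lies in $M_{\G_Y}(Y)$. The excess intersection formula gives $i^![Z_{S'}]=P^C_{Z,Y}\cap[Z_{S'}]$.

If $S'_Y$ is empty, then $Z_{S'}$ maps to $Z\times\{1\}$ by the inclusion. In this case $Z_S$ is transverse to $(Z,Y)$, so $i^!$ agrees with the Gysin map of $j\colon Y\cap Z_S\to Z_S$. Altogether,
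\begin{equation}\label{eq.values}
\bar\gamma(S,\alpha)_{S'}=
\begin{cases}
0,&S\not\subseteq S',\\
E_S\cdot(j_*\alpha)|_{Z_{S'}},&S\subseteq S',\ S'_Y=\emptyset,\\
E_S\cdot\alpha|_{Z_{S'}}\cdot P^{C}_{Z,Y}|_{Z_{S'}},&S\subseteq S',\ C=S'_Y\neq\emptyset.
\end{cases}
\end{equation}

Let $S=\Fact(W)$. Then $S_Y=\emptyset$, because $W\not\subseteq Y$. Terms divisible by $E_{S'}$ occur in \eqref{eq.values} only for $S'=S$ and for $S'=S\sqcup C$. Collecting them gives \eqref{eq.rel}.

The second assertion follows by comparing values. If $Z_S=W$ is transverse to $(Z,Y)$, then
\[
\bar\gamma(S,\alpha)=E_{S\sm\Fact(W)}\cdot g_{Z,Y}(W,\alpha).
\]
If $S_Y\neq\emptyset$, then $Z_{S\sm\Fact(Z)}=Z_S\subseteq Y$, and
\[
\bar\gamma(S,\alpha)=(\alpha E_{S\sm\Fact(Z)})\cdot g_{Z,Y}(Z,1).\qedhere
\]
\end{proof}

\subsection{Proof of the presentations}

\begin{proof}[Proof of Theorem~\ref{thm.main}(i)]
By Theorem~\ref{thm.quot}, Proposition~\ref{prop.face} and excision, $R\to A^\bullet(X_\G)$ is surjective and its kernel is the image of $A^\T_\bullet(B)$. By Lemma~\ref{lem.gamma}, the kernel contains $I_{Z,Y}$ for every pair.

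Conversely, fix a nested set $S$ and a primitive pair as in Proposition~\ref{prop.cover}. By (c), the locus $K=B_Y\cap N_S$ is smooth and $i^![D_S]$ restricts to $[K]$. It meets the zero section in $Y\cap Z_S$. By Lemma~\ref{lem.bb}, the restrictions of the classes $E^a\gamma(S,\alpha)$ generate $A^{\T_S}_\bullet(K)$.

These loci $K$ cover $B\cap N_S$. So by $(*)$, the classes $E^a\gamma(S,\alpha)$ obtained in this way generate $A^\T_\bullet(B)$. By (b) and Lemma~\ref{lem.gamma}, each of them maps into the ideal of a primitive pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}(i)]
Consider the quotient of $A^\bullet(X)[E_Y\mid Y\in\G]$ by relations (1) and (2). The coefficient of a monomial with nested support $S$ is taken modulo the $J_Z$ with $\Fact(Z)\subseteq S$. The largest of these ideals is $J_{Z_S}$, by Lemma~\ref{lem.comb}(i). By surjectivity the quotient is $R$, and $g_{Z,Y}$ maps to $g_{Z,Y}(Z,1)$.

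Let $W$ be transverse to $(Z,Y)$, and let $\tilde\alpha\in A^\bullet(X)$ lift $\alpha\in A^\bullet(W\cap Y)$. The class $[Y]\in A^\bullet(Z)$ restricts to $[W\cap Y]$ on $W$. The projection formula gives
\begin{equation}\label{eq.principal}
g_{Z,Y}(W,\alpha)=\tilde\alpha\,E_{\Fact(W)\sm\Fact(Z)}\cdot g_{Z,Y}(Z,1).
\end{equation}
So $I_{Z,Y}$ is generated by the image of $g_{Z,Y}$, and Theorem~\ref{thm.main}(i) applies. Finally, every relation (1) is a multiple of one with $\cT$ minimal.
\end{proof}

\section{Sharpness and simplified presentations}\label{sec.sharp}

\subsection{Sharpness for trivial weights}

Both minimality statements rest on the following inequality.

\begin{lemma}\label{lem.ineq}
Let $\G$ be clean and let $(Z,Y)$ be a primitive pair of codimension $d$. Let $(Z',Y')$ be a different pair, of codimension $d'$, such that $Y\subseteq Y'$, $Z\subseteq Z'$ and $Z\not\subseteq Y'$. Then $d'\geq d$, and $d'>d$ if $\Fact(Z')\subseteq\Fact(Z)$.
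\end{lemma}

\begin{proof}
By Lemma~\ref{lem.order}, $Y'\cap Z=Y$, so $d\leq d'$. If equality holds, this clean intersection is transverse in $Z'$. If moreover $\Fact(Z')\subseteq\Fact(Z)$, then $(Z',Y')\preceq(Z,Y)$, contrary to primitivity.
\end{proof}

The homomorphisms in the next proof are modeled on those used for individual examples in \cite[Section 5]{GGG}.

\begin{proof}[Proof of Theorem~\ref{thm.min}(ii)]
The homomorphisms below kill $A^{>0}(X)$ and all variables not mentioned. In particular they kill $I_2$, and they send $g_{Z',Y'}$ to the image of $E_{Z'}(-\sigma_{Y'})^{d'}$.

\smallskip\noindent\textbf{Step 1: Primitive pairs.}
Let $(Z,Y)$ be primitive of codimension $d$, with $\Fact(Z)=\{F_1,\dots,F_k\}$. Define a homomorphism $\varphi$ to
\[
\mathbb Z[u_1,\dots,u_k,h]/\langle u_1^2,\dots,u_k^2,h^{d+1}\rangle
\]
by $E_Y\mapsto h$ and $E_{F_i}\mapsto u_i-h$. It kills relations (1), since $\Fact(Z)\cup\{Y\}$ is nested. We have
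\[
\varphi(g_{Z,Y})=\pm u_1\cdots u_kh^d.
\]

Suppose that $\varphi(g_{Z',Y'})\neq0$ for another pair. Then $Y\subseteq Y'$ and $\Fact(Z')\subseteq\Fact(Z)$. If $Z\not\subseteq Y'$, then $\varphi(\sigma_{Y'})=h$, and $d'>d$ by Lemma~\ref{lem.ineq}. This is a contradiction.

If $Z\subseteq Y'$, then $Y'$ contains exactly one $F_i$, and $\varphi(\sigma_{Y'})=u_i$. A factor of $Z'$ would be some $F_j$ strictly containing $F_i$, which is impossible. So $Z'=X$ and $d'\geq2$, again a contradiction.

\smallskip\noindent\textbf{Step 2: Minimal non-nested sets with at least three members.}
Such a set $\cT$ is an antichain whose two-element subsets are nested. By Lemma~\ref{lem.comb}(ii), no member of $\G$ contains two members of $\cT$. Consider the natural map to $\mathbb Z[E_G\mid G\in\cT]/\langle E_G^2\rangle$. Among relations (1), only $E_\cT$ survives.

If $g_{Z',Y'}$ survives, then $\sigma_{Y'}$ maps to a single variable $E_G$ with $G\subseteq Y'$. The factors of $Z'$ strictly contain $G$, so they do not belong to $\cT$. Hence $Z'=X$ and $d'\geq2$, a contradiction.

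\smallskip\noindent\textbf{Step 3: Conclusion.}
In Steps 1 and 2 exactly one relation survives, and its image has infinite order and top degree. So that relation cannot be omitted. Moreover, the homomorphism kills $I_2+\mathfrak mI$. The relation therefore has coefficient zero in every linear dependence among relations (1), (3), (4) in $I/(I_2+\mathfrak mI)$.

It remains to treat the quadratic monomials $E_\cT$. The degree $|\Fact(Z)|+d$ of $g_{Z,Y}$ is at least two, and it increases strictly along $\preceq$. So all quadratic $g_{Z,Y}$ are primitive, and $\mathfrak mI$ vanishes in degree two. By Step 1, a dependence in degree two involves only the monomials $E_\cT$. These are independent modulo $A^{>0}(X)$. Hence none of them can be omitted, and the elements \eqref{eq.min} are linearly independent. They span by part (i).
\end{proof}

\subsection{Sharpness for arbitrary weights}

With weights, we replace $\varphi$ by integration over a complete variety.

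\begin{proof}[Proof of Theorem~\ref{thm.main}(ii)]
Let $(Z,Y)$ be primitive of codimension $d$, with $\Fact(Z)=\{F_1,\dots,F_k\}$. Put $\K=\{G\in\G\mid Z\subseteq G\}$ and $\cH=\K\cup\{Y\}$. The set $\cH$ is a weighted building set. Its factors, nested sets and loci $B_G$ are those induced from $\G$.

\smallskip\noindent\textbf{Step 1: A proper fiber.}
Let $U=M_\cH\sm\bigcup_{G\in\K}B_G$. When Lemma~\ref{lem.sep} is applied in $\cH$ to a member of $\K$, it produces a member of $\K$. So the induction in Theorem~\ref{thm.quot} can start from $M_{\{Y\}}$, without removing $B_Y$. It shows that $[U/\T_\K]\to M_{\{Y\}}$ is an iterated weighted blowup, equivariant for $\mathbb G_m=\T_{\{Y\}}$. Let $\mathcal P$ be its fiber over a point $y$ of the zero section. This is a proper stack with an action of $\mathbb G_m$.

Blow up $F_1,\dots,F_k$ first. By \eqref{eq.forget}, the reduced fiber at this stage is a product of weighted projective stacks $\mathcal P_i$ of dimension $\codim F_i-1\geq1$. The class $E_{F_i}$ restricts to that of $\mathcal O_{\mathcal P_i}(-1)$.

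Any other $G\in\K$ contains some $F_i$, and its boundary divisor maps into $M_{\{Y,F_i\}}(G)$ by (F1). In coordinates adapted to the chain $\{Y,F_i,G\}$, this locus cuts $\mathcal P_i$ in codimension $\codim G\geq2$. Choose an integral curve $\Gamma_i\subseteq\mathcal P_i$ avoiding all these loci. The remaining blowups are isomorphisms near $\Gamma=\prod\Gamma_i$, so $\Gamma$ lifts to $\mathcal P$.

\smallskip\noindent\textbf{Step 2: The test variety.}
The stack $[(\mathcal P\times(\mathbb A^{d+1}\sm0))/\mathbb G_m]$ is proper over $\mathbb P^d$ and contains $\mathcal P\times\mathbb A^d$ as an open substack. A finite type stack with quasi-finite diagonal admits a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. So there is a complete variety $\Gamma'$ mapping finitely onto the closure of $\Gamma\times\mathbb A^d$.

Through the map $\Gamma'\to[M/\T]$, the ring $R$ acts on $A_\bullet(\Gamma')$ \cite{EG}. Put $\lambda(f)=\deg(f\cap[\Gamma'])$. Up to sign, $E_Y$ is the pullback of the hyperplane class of $\mathbb P^d$. Hence $E_Y^d\cap[\Gamma']$ is, up to sign, the class of a general fiber, which is finite over $\Gamma$. Thus $\lambda(E_ZE_Y^d)\neq0$.

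On the other hand, the following elements annihilate $[\Gamma']$:
\begin{itemize}
\item $E_Y^{d+1}$, and $E_GE_Y^d$ for $G\in\K\sm\Fact(Z)$, by the choice of $\Gamma$;
\item the monomials involving a variable outside $\cH$, since $\Gamma'$ misses its divisor;
\item the monomials with a coefficient of positive degree, since $\Gamma'$ lies over one point of $X$;
\item the ideals $I_{Z',Y'}$ with $Y'\in\K$, by Lemma~\ref{lem.gamma}, since $\Gamma'$ misses $B_{Y'}$.
\end{itemize}

\smallskip\noindent\textbf{Step 3: Evaluation.}
Let $(Z',Y')$ be a pair with $Z\not\subseteq Y'$. The only member of $\cH$ that can lie in $Y'$ is $Y$. Work modulo the monomials in the second and third items above. Then $I_{Z',Y'}$ vanishes unless $Y\subseteq Y'$ and $Z\subseteq Z'$. In that case it consists of multiples of $E_{Z'}E_Y^{d'}$.

If $(Z',Y')\neq(Z,Y)$, Lemma~\ref{lem.ineq} shows that $E_{Z'}E_Y^{d'}$ is divisible by an element in the first item. So $\lambda$ vanishes on the ideals of all other pairs. Finally, $g_{Z,Y}(Z,1)$ reduces to $\pm cE_ZE_Y^d$, where $c$ is a product of positive weights. Hence $\lambda$ does not vanish on $I_{Z,Y}$.
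\end{proof}

\subsection{Consequences and examples}

Following \cite{GGG}, a building set is \emph{complete} if $\G=\A$. It is \emph{transversally regular} if, for every pair with $Z\neq X$, the variety $Y$ is a transverse intersection of $Z$ with a member of $\G$. The next statement turns the sufficient conditions of \cite[Propositions 5.8 and 5.9]{GGG} into exact ones.

\begin{corollary}\label{cor.hu}
In the setting of Theorem~\ref{thm.min}\textup{(ii)}:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Relations \textup{(4)} may be restricted to $Z\in\G$ if and only if every primitive pair has $Z\in\G\cup\{X\}$.
\item Relations \textup{(1)--(3)} generate $I$ if and only if, for every pair $(Z,Y)$, some member of $\G$ containing $Y$ is transverse to $Z$ in $X$.
\item If $\G$ is complete, then relations \textup{(1)--(3)}, which form Hu's presentation, generate $I$ if and only if $\G$ is transversally regular.
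\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. The condition in (ii) says that every pair lies above a pair $(X,Y')$. This holds exactly when all primitive pairs have $Z=X$.

Transversal regularity implies the condition in (ii). For the converse in (iii), induct on $\codim_ZY$. Choose $Y'\supseteq Y$ in $\G$ transverse to $Z$. If $Y'\cap Z\neq Y$, induction gives $Y''\in\G$ cutting $Y'\cap Z$ transversally in $Y$. Then $Y'\cap Y''\in\G$ cuts $Z$ transversally in $Y$.
\end{proof}

\begin{example}[Configuration spaces]\label{ex.fm}
Let $V$ be a smooth variety of positive dimension and $X=V^n$. Given $0<a_i\leq1$, call $L\subseteq\{1,\dots,n\}$ \emph{large} if $\sum_{i\in L}a_i>1$. Let $\G$ consist of the diagonals $\Delta_L$ with $L$ large, as in \cite{Ro,Pe}. The primitive pairs are:
\begin{itemize}
\item $(X,\Delta_L)$, with $L$ a minimal large set;
\item $(\Delta_L,\Delta_{L\cup\{j\}})$, with $L$ large, $j\notin L$, and no $\{i,j\}$ large for $i\in L$.
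\end{itemize}
Indeed, if $\Delta_L$ is a factor of $Z$, then a pair $(Z,\Delta_{L'})$ lies above $(\Delta_L,\Delta_{L\cup\{j\}})$ for any $j\in L'\sm L$. The pairs strictly below the latter are the $(X,\Delta_{\{i,j\}})$ with $i\in L$ and $\{i,j\}$ large.

The same description applies to the diagonals with $|L|\geq3$ in $\mathbb A^5$ modulo translation. Their model is a line bundle over $\overline M_{0,6}$. There are $16$ variables, $85$ minimal non-nested sets and $35$ primitive pairs, and all the resulting relations are quadratic. This agrees with $\binom{17}2-120=16=\operatorname{rk}A^2(\overline M_{0,6})$.
\end{example}

\begin{example}[Weights and a tangency]
In $\mathbb P^2$, let $L=\{y=0\}$ and $Q=\{y=x^2\}$ be a line and a conic, tangent at the origin $p$ of an affine chart. Give $x,y$ the weights $1,2$ at $p$, and give $L,Q$ arbitrary weights $r,s$. The coordinates $(x,y)$ and $(x,y-x^2)$ verify (B2). The curves $N_{\{p\}}(L)$ and $N_{\{p\}}(Q)$ meet only at the origin, which verifies (B3).

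Let $h$ be the hyperplane class. Let $e\in A^1(Q)$ be the class of a point, which does not lift to $\mathbb P^2$. All pairs except $(\mathbb P^2,p)$ are primitive, and $A^\bullet(X_\G)$ is the quotient of $R$ by
\[
h-rE_L-2E_p,\quad 2h-sE_Q-2E_p,\quad h^2-s\,eE_Q,\quad (h-E_p)E_L,\quad eE_Q-E_pE_Q .
\]
For $r=s=1$ this is $\mathbb Z[h,E_p]/\langle hE_p,\,h^2+2E_p^2\rangle$, in agreement with \cite{AO}.
\end{example}

\begin{example}[Limits of Theorem~\ref{thm.min}]\label{ex.limits}
Uniqueness fails if divisors are kept. For a point $p$ on a line $L\subseteq\mathbb A^2$, the relations are $E_L+E_p$, $E_p^2$ and $E_LE_p$. Either of the last two can be omitted, but not both.

The redundancy of relations (2) is not determined by the poset and the codimensions. Let $\G=\{Y,Z\}$, where $Y\subsetneq Z$ are linear subspaces of $\mathbb P^n$ and $\codim Z\geq2$. Multiplying $g_{Z,Y}=E_Z(h-E_Y)^d$ by $h^{\dim Y+1}$ gives $h^{\dim Z+1}E_Z$ modulo $J_YE_Y$. So the family $J_ZE_Z$ is redundant.

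Now blow up a point outside $Z$, with exceptional class $\varepsilon\in J_Z$. This changes neither the poset nor the codimensions. The map to $\mathbb Z[\varepsilon,E_Z]/\langle\varepsilon^2,E_Z^2\rangle$ that kills $h$ and $E_Y$ annihilates every relation outside $J_ZE_Z$, but not $\varepsilon E_Z$. So the family $J_ZE_Z$ is now needed.
\end{example}

\end{document}
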